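\documentclass[11pt]{article}
\usepackage[paper=a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\clo}{c_{\mathrm{low}}}
\newcommand{\chigh}{c_{\mathrm{high}}}

\begin{document}

\title{The Optimal Competitive Ratio of\\ Bayesian Generalized Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
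\maketitle

\begin{abstract}
In \emph{Bayesian generalized network design} (Emek et al., ESA 2019), each agent chooses resources for a random request without seeing the other requests, and a $\varrho$-approximate oracle is available for serving a single request. We determine the best possible Bayesian competitive ratio for every number of agents, every $\varrho$, and every nondecreasing cost function. It is a correlation gap in which the independent marginals are inflated by $\varrho$. A deterministic strongly polynomial algorithm attains this ratio exactly. Any smaller ratio is NP-hard to achieve, requires exponentially many oracle calls, and, for $\varrho=1$, is impossible even with unlimited computation. For polynomial costs of degree $\alpha$ and arbitrarily many agents, the optimal ratio is the $\alpha$-th moment of a Poisson variable of mean $\varrho$, and a fully combinatorial algorithm attains it.
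\end{abstract}

\section{Introduction}

A network user often has good statistics about the traffic of the other users, but does not know what they are sending right now. Suppose that the users agree on routing tables in advance, and that each then serves her own request alone. How much more do they pay than a planner who sees all the requests? Can tables with the best guarantee be computed efficiently?

Emek, Kutten, Lavi, and Shi~\cite{EKLS19} formalized these questions as \emph{Bayesian generalized network design (BGND)}, building on the Bayesian ignorance framework of Alon et al.~\cite{AEFT}. They measure an algorithm by its \emph{Bayesian competitive ratio (BCR)}, which accounts for both the missing information and the limited running time. Their main theorem concerns polynomial costs of degree $\alpha$. It turns a $\varrho$-approximation for a single request into a combinatorial, strongly polynomial algorithm whose BCR depends only on $\varrho$ and the exponents. They prove no lower bound, and they leave startup costs untreated.

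We determine the optimal BCR exactly, and we do so for all nondecreasing cost functions.

\subsection{Model}

We first describe routing, where the answer is easiest to state, and then the general setting.

\subsubsection{Special Case: Bayesian Routing}

There are $N$ agents and a directed or undirected graph with edge set $E$. Agent $i$ has a finite set $T_i$ of \emph{types} and a known prior $p_i$ on $T_i$. The type profile $t=(t_1,\dots,t_N)$ is drawn from the product distribution $p$ on $T=T_1\times\dots\times T_N$. A type $t_i$ specifies a source and a destination, and the set $A_i^{t_i}$ of feasible \emph{actions} consists of the paths between them. An action profile $a$ puts \emph{load} $l_e^a=|\{i:e\in a_i\}|$ on edge $e$ and costs $\sum_e F_e(l_e^a)$. Here $F_e(l)=\xi_e l^\alpha$, with $\xi_e>0$ and a constant $\alpha>1$.

A \emph{strategy} $s_i$ maps each type $t_i$ to an action in $A_i^{t_i}$. For a strategy profile $s$, put $s(t)=(s_i(t_i))_i$, and let $\OPT(t)$ be the least cost of an action profile that is feasible for $t$. Write
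\[
C(s)=\Ex_{t\sim p}\Big[\sum_{e\in E}F_e\big(l_e^{s(t)}\big)\Big],
\qquad
\OPT=\Ex_{t\sim p}[\OPT(t)].
\]
The BCR of an algorithm is the least $\beta$ for which its output always satisfies $C(s)\le\beta\cdot\OPT$. Let
\[
B_\alpha(\varrho)=\Ex\big[\Poi(\varrho)^\alpha\big],
\]
where $\Poi(\varrho)$ is a Poisson variable of mean $\varrho$. Thus $B_\alpha=B_\alpha(1)$ is the fractional Bell number.

\begin{theorem}\label{thm:routing}
Bayesian routing has a fully combinatorial, strongly polynomial algorithm with BCR $B_\alpha$. No algorithm, whatever its running time, has a smaller BCR. The lower bound holds in both directed and undirected graphs, even with identical priors and all $\xi_e=1$.
\end{theorem}

For $\alpha=2$ and $\alpha=3$ the optimal ratios are $2$ and $5$. The guarantee of \cite[Theorem~5.6]{EKLS19}, with the parameters of its Sections 6--8, evaluates to about $10.5$ and to more than $1300$, respectively.

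\subsubsection{Bayesian Generalized Network Design}

In BGND, $E$ is an abstract set of \emph{resources}. Each $A_i^{t_i}$ is a nonempty family of subsets of $E$, encoded in $\poly(|E|)$ bits. An \emph{action $\varrho$-oracle}, $\varrho\ge1$, receives $i$, $t_i$, and weights $w\in\mathbb{R}_{\ge0}^E$. It returns an action $a\in A_i^{t_i}$ whose weight $w(a)=\sum_{e\in a}w(e)$ is at most $\varrho$ times the minimum.

\paragraph{Cost Functions}
A \emph{cost function} is any nondecreasing $F:\{0,\dots,N\}\to\mathbb{R}$ with $F(0)=0<F(1)$. No convexity or growth condition is imposed. Each resource $e$ has its own cost function $F_e$, given by its table of values. A strongly polynomial algorithm makes $\poly(N,|E|,\sum_i|T_i|)$ arithmetic operations and oracle calls, on numbers of length polynomial in the input length.\footnote{In Theorem~\ref{thm:main}, the costs, the priors, and $\varrho$ are rational. If $\varrho$ is not fixed, the running time is also polynomial in its encoding length. The algorithm of Theorems \ref{thm:routing} and \ref{thm:poly} needs only arithmetic operations and comparisons on the table entries, so it applies to real entries as well.}

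\paragraph{The $\varrho$-Correlation Gap}
For $z\in[0,1]^N$, let $F^{\ind}(z)=\Ex[F(|J|)]$, where $J\subseteq[N]$ contains each $i$ independently with probability $z_i$. Let $F^{\cor}(z)$ be the minimum of $\Ex[F(|J|)]$ over all random sets $J\subseteq[N]$ with $\Pr[i\in J]\ge z_i$ for every $i$. Define
\begin{equation}\label{eq:gap}
\Gamma_N(F,\varrho)=\sup_{z\in[0,1]^N\setminus\{0\}}\frac{F^{\ind}(z)}{F^{\cor}(z/\varrho)}.
\end{equation}
This quantity involves only one resource. Our two main theorems say that it is the optimal BCR.

\begin{theorem}\label{thm:main}
Given an action $\varrho$-oracle, a deterministic strongly polynomial algorithm computes, for every BGND instance, a strategy profile $s$ with
\[
C(s)\le\max_{e\in E}\Gamma_N(F_e,\varrho)\cdot\OPT.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $N\ge1$, $\varrho\ge1$, a cost function $F$, and $0<\beta<\Gamma_N(F,\varrho)$. The following hold for instances with $N$ agents in which every resource has cost function $F$.
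\begin{enumerate}
\item[(a)] If $\varrho=1$, there is an instance with explicitly listed actions in which every strategy profile satisfies $C(s)>\beta\cdot\OPT$.
\item[(b)] A possibly randomized algorithm that accesses the action sets only through an action $\varrho$-oracle needs $2^{\Omega(|E|)}$ oracle calls to guarantee expected cost at most $\beta\cdot\OPT$.
\item[(c)] There is a BGND problem that has a strongly polynomial action $\varrho$-oracle but, unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm with BCR at most $\beta$.
\end{enumerate}
Parts (b) and (c) hold even if each agent has a single type.
\end{theorem}

The hard instances are abstract set systems. They do not exclude a better ratio for a particular problem, such as the one with Steiner tree requests.

\paragraph{Polynomial Costs}
The cost functions of \cite{EKLS19} have the form
\begin{equation}\label{eq:poly}
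F_e(l)=\sum_{j\in[q]}\xi_{e,j}\,l^{\alpha_j},
\qquad \xi_{e,j}\ge0,\quad \alpha_j\ge1,\quad \alpha=\max_j\alpha_j>1,
\end{equation}
with constant exponents. For these we evaluate the gap. We also replace the algorithm of Theorem~\ref{thm:main}, which uses the ellipsoid method, by a combinatorial one. With $\Bin$ denoting a binomial variable, let
\[
\gamma_N(\alpha,\varrho)=
\begin{cases}
\Ex\big[\Bin(N,\varrho/N)^\alpha\big], & \varrho\le N,\\
\varrho N^{\alpha-1}, & \varrho\ge N.
\end{cases}
\]

\begin{theorem}\label{thm:poly}
Every cost function of the form \eqref{eq:poly} has $\Gamma_N(F_e,\varrho)\le\gamma_N(\alpha,\varrho)$, with equality for $F_e(l)=l^\alpha$. Moreover, $\sup_N\gamma_N(\alpha,\varrho)=B_\alpha(\varrho)$. Given an action $\varrho$-oracle, a deterministic, fully combinatorial, strongly polynomial algorithm has BCR at most $B_\alpha(\varrho)$ for these costs.
\end{theorem}

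The optimal constant in the main theorem of \cite{EKLS19} is therefore $B_\alpha(\varrho)$. It equals $\varrho^2+\varrho$ for $\alpha=2$ and $\varrho^3+3\varrho^2+\varrho$ for $\alpha=3$. As $\alpha$ grows, it is at most $\varrho^\alpha\cdot O(\alpha/\log\alpha)^\alpha$, whereas the bound proved in \cite{EKLS19} is $\varrho^\alpha\alpha^{\Theta(\alpha^2)}$. Startup costs are covered as well.

\begin{corollary}\label{cor:startup}
Let $F(l)=\sigma+\sum_j\xi_jl^{\alpha_j}$ for $l\ge1$, where $\sigma>0$ and the sum is as in \eqref{eq:poly}. Put $\kappa=\max_{l\in[N]}\sigma l/F(l)$. Then $\kappa\le\min_j(\sigma/\xi_j)^{1/\alpha_j}$, and the optimal BCR satisfies
\[
\varrho\kappa\le\Gamma_N(F,\varrho)\le\varrho\kappa+B_\alpha(\varrho).
\]
\end{corollary}

\subsection{Related Works}

We know of no earlier improvement of the BCR obtained in \cite{EKLS19}. The closest results concern full information. Bampis et al.~\cite{BKLLS} obtained the fractional Bell number as an approximation ratio for routing with uniform demands. Makarychev and Sviridenko~\cite{MS} obtained $(1+\varepsilon)B_\alpha$ for arbitrary demands, in a framework for convex costs that assumes exact linear optimization. Our linear program is a Bayesian version of theirs, and the identity $\sup_N\Gamma_N(l^\alpha,1)=B_\alpha$ follows from their tight decoupling inequality.

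Paccagnan and Gairing~\cite{PG} determined, up to an arbitrary $\varepsilon$, the approximability of congestion games with convex resource costs and unboundedly many agents. Their hardness theorem already rules out a polynomial time BCR below $B_\alpha$ for general BGND, unless $\mathrm{P}=\mathrm{NP}$. Even with full information, Theorems \ref{thm:main} and \ref{thm:lower} add approximate oracles, nonconvex costs, and an exact threshold for each $N$. Our hardness result uses succinctly represented action sets, which is unavoidable for fixed $N$.

Generalized network design with approximate oracles was introduced in \cite{EKLS20}. Its guarantees were improved by the online algorithms of Nagarajan and Wang~\cite{NW} and of Li, Li, and Nagarajan~\cite{LLN}. The latter achieve the ratio $(\alpha/\ln(1+1/\varrho))^\alpha$ for power costs. These works also treat startup costs and weighted requests; we consider only unit weights, as in \cite{EKLS19}. Their algorithms serve a request with knowledge of other requests, which BGND forbids.

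The loss due to private information was studied for network cost sharing by Alon et al.~\cite{AEFT} and Syrgkanis~\cite{Syr}, and for maximum congestion under random demands by Hajiaghayi et al.~\cite{HKLR}. Fujii~\cite{Fujii} used the correlation gap of Agrawal et al.~\cite{ADSY} to show that the corresponding ratio for submodular welfare with independent types is $1-1/\mathrm{e}$. Our rounding step follows the same reasoning, and our routing lower bound resembles his matching example.

\subsection{Paper Organization}

Section~\ref{sec:prelim} collects basic facts and Section~\ref{sec:overview} outlines the proofs. Sections \ref{sec:alg} and \ref{sec:menu} prove Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:poly} treats polynomial costs, startup costs, and routing.

\section{Preliminaries}\label{sec:prelim}

A \emph{request} is a pair $k=(i,t_i)$. We write $p_k=p_i(t_i)$ and $A_k=A_i^{t_i}$. Let $K_i$ be the set of requests of agent $i$, and let $K=\bigcup_iK_i$. Input requests of probability zero can be served arbitrarily, so we assume that there are none. For a vector $z\ge0$, let $|z|=\sum_iz_i$.

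\begin{definition*}[Mixed Profile]
A \emph{mixed profile} assigns to each request $k$ an explicitly listed distribution on $A_k$. Each agent draws her type and then her action, independently of the others. We write $z_{e,i}$ for the probability that agent $i$ uses $e$, and $z_e=(z_{e,i})_{i\in[N]}$.
\end{definition*}

\begin{lemma}\label{lem:round}
From a mixed profile one can compute, combinatorially and in time strongly polynomial in the size of the instance and the lists, a strategy profile $s$ with $C(s)\le\sum_eF_e^{\ind}(z_e)$.
\end{lemma}

\begin{proof}
By independence, $\sum_eF_e^{\ind}(z_e)$ is the expected cost of the mixed profile. It can be evaluated in $O(|E|N^2)$ operations from the $z_e$, by computing the distribution of each load one agent at a time. It is affine in the distribution of any single request. We can therefore go over the requests and replace each distribution by the best action in its support, without increasing the cost.
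\end{proof}

The next facts are classical \cite{Hoeff}. Fix $i\ne j$, and let $Y=|J\setminus\{i,j\}|$ for the random set $J$ that defines $F^{\ind}(z)$. Expanding over the choices of $i$ and $j$ gives
\begin{equation}\label{eq:exchange}
\begin{split}
F^{\ind}(z)={}&\Ex[F(Y)]+(z_i+z_j)\,\Ex[F(Y+1)-F(Y)]\\
&+z_iz_j\,\Ex[F(Y+2)-2F(Y+1)+F(Y)].
\end{split}
\end{equation}

\begin{lemma}\label{lem:exchange}
Let $F$ be convex. Then $F^{\ind}(z)\le\Ex[F(\Bin(N,|z|/N))]$. If $z\in[0,h]^N$ with $h\le1$, then $F^{\ind}(z)\ge F^{\ind}(z')$ for some $z'\in[0,h]^N$ that has $|z'|=|z|$ and at most one coordinate in $(0,h)$.
\end{lemma}

\begin{proof}
The coefficient of $z_iz_j$ in \eqref{eq:exchange} is nonnegative. For the first claim, take coordinates on opposite sides of $|z|/N$ and transfer mass from the larger to the smaller until one equals $|z|/N$. This increases their product. For the second, move two coordinates in $(0,h)$ apart, keeping their sum, until one reaches $0$ or $h$. This decreases their product. Each process ends within $N$ steps.
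\end{proof}

\section{Overview of the Main Challenges and Techniques}\label{sec:overview}

The optimum induces a distribution over the actions of each request. If the agents sample from these distributions independently, each resource sees the same marginals as in the optimum, and only the correlations are lost. This explains the gap \eqref{eq:gap} for $\varrho=1$, with no need for the best response dynamics of \cite{EKLS19}. Three obstacles remain.

The first is that an approximate oracle does not let us solve the natural relaxation. We instead collect a short list of actions on which serving a $1/\varrho$ fraction of every request costs no more than the full relaxation. This uses the ellipsoid method with approximate separation, in the spirit of Carr and Vempala~\cite{CV}. Scaling up the solution inflates the marginals by exactly $\varrho$.

The second is to do this exactly and in strongly polynomial time. Rounding the data as Frank and Tardos~\cite{FT} do preserves optimal bases. We need to preserve an inequality between the values of two programs, and these values are bilinear in the costs and priors. We therefore write both the costs and the priors as nonnegative combinations of vectors with short encodings, and treat every pair of such vectors separately.

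The third is to force the agents to act independently in the lower bounds. For $\varrho=1$, we make coordination depend on guessing another agent's type. For general $\varrho$, we hide well coordinated actions among \emph{decoys}. These constructions have the product structure of Feige's partition systems~\cite{Feige}. To pass from an oracle lower bound to NP-hardness we use list decoding, an idea of Dobzinski and Vondr\'ak~\cite{DV}. In our setting, any weight vector for which the decoys are inadequate answers reveals the better hidden actions.

The combinatorial algorithm is a Frank--Wolfe iteration~\cite{FW} on a binomial smoothing of the costs. This is a finite analogue of the Poisson smoothing in \cite{PG}. The difference between the binomial and Poisson moments absorbs the error of the iteration.

\section{The Algorithm}\label{sec:alg}

A \emph{menu} $\cM$ consists of nonempty sets $\cM_k\subseteq A_k$, $k\in K$. The full menu is $\cA=(A_k)_k$. For $r\in\{1,\varrho\}$, let $L_r(\cM)$ be the value of the following program $\mathrm{LP}_r(\cM)$ in nonnegative variables $x$ and $\mu$:
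\begin{align}
\min\quad&\sum_{e\in E}\sum_{J\subseteq[N]}F_e(|J|)\,\mu_{e,J}\notag\\
\text{s.t.}\quad&\sum_{a\in\cM_k}x_{k,a}=p_k/r &&(k\in K),\notag\\
&\sum_{J\subseteq[N]}\mu_{e,J}=1 &&(e\in E),\notag\\
&\sum_{J\ni i}\mu_{e,J}\ge\sum_{k\in K_i}\ \sum_{a\in\cM_k:\,e\in a}x_{k,a} &&(i\in[N],\ e\in E).\label{eq:couple}
\end{align}
The program is bounded, and it is feasible because we may take $\mu_{e,[N]}=1$. The following lemma is proved in Section~\ref{sec:menu}.

\begin{lemma}\label{lem:menu}
Given an action $\varrho$-oracle, one can list in strongly polynomial time a menu $\cM$ with $L_\varrho(\cM)\le L_1(\cA)$.
\end{lemma}

The algorithm has three steps.
\begin{enumerate}
\item Compute the menu $\cM$ of Lemma~\ref{lem:menu}.
\item Compute the $x$-part of an optimal solution $(x,\mu)$ of $\mathrm{LP}_\varrho(\cM)$.
\item Let request $k$ choose $a\in\cM_k$ with probability $\varrho x_{k,a}/p_k$, and apply Lemma~\ref{lem:round}.
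\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an optimal action profile $\sigma^*(t)$ for every $t$. For $k\in K_i$, set $x^*_{k,a}$ to the probability that agent $i$ has request $k$ and $\sigma^*_i(t)=a$. Set $\mu^*_{e,J}$ to the probability that $J$ is the set of users of $e$ in $\sigma^*(t)$. This is a feasible solution of $\mathrm{LP}_1(\cA)$ of value $\OPT$. Hence $L_\varrho(\cM)\le L_1(\cA)\le\OPT$.

Let $z$ be the marginals of the mixed profile in step 3. By \eqref{eq:couple}, the distribution $\mu_e$ has marginals at least $z_e/\varrho$. With $\Gamma=\max_e\Gamma_N(F_e,\varrho)$, we get
\[
C(s)\le\sum_eF_e^{\ind}(z_e)\le\Gamma\sum_eF_e^{\cor}(z_e/\varrho)\le\Gamma\cdot L_\varrho(\cM)\le\Gamma\cdot\OPT.
\]

It remains to implement step 2. The program depends on $\mu$ only through the sums $\nu_{e,l}=\sum_{|J|=l}\mu_{e,J}$ and $\nu_{e,l,i}=\sum_{|J|=l,\,J\ni i}\mu_{e,J}$. A collection of numbers arises in this way from some $\mu\ge0$ if and only if
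\[
0\le\nu_{e,l,i}\le\nu_{e,l}\quad\text{and}\quad\sum_i\nu_{e,l,i}=l\,\nu_{e,l}.
\]
Indeed, the polytope $\{u\in[0,1]^N:|u|=l\}$ has integral vertices. In these variables the program has polynomial size, and its matrix has integer entries of absolute value at most $N$. Tardos's algorithm~\cite{Tardos} solves a linear program in a number of arithmetic operations that is polynomial in the encoding length of its matrix alone. So step 2 is strongly polynomial.
\end{proof}

\section{Efficient Construction of the Menu}\label{sec:menu}

In this section we allow $p_k=0$ and $F_e(1)=0$. Add slack variables to \eqref{eq:couple}. The matrix of each program $\mathrm{LP}_r(\cM)$ then has $n=|K|+|E|+N|E|$ rows and entries in $\{0,\pm1\}$, so its subdeterminants are at most $n!$ in absolute value. It has full row rank, as shown by the slack columns, the columns $\mu_{e,\emptyset}$, and one column $x_{k,a}$ for each $k$.

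\subsection{Polynomial Time}

We use the central-cut ellipsoid method in the following form \cite[Theorem~3.2.1]{GLS}. Given a ball in $\mathbb{R}^d$ and $v>0$, the method queries rational points $w$ of polynomial length. Each is answered by a nonzero rational vector $g_w$. After a number of steps polynomial in $d$ and the encoding lengths of the ball and $v$, the set of points $u$ of the ball with $g_w\cdot u\ge g_w\cdot w$ for all queries $w$ has volume less than $v$.

\begin{lemma}\label{lem:weak}
A menu $\cM$ with $L_\varrho(\cM)\le L_1(\cA)$ can be listed in time, including oracle calls, polynomial in $n$ and the encoding lengths of the costs, the priors, and $\varrho$.
\end{lemma}

\begin{proof}
Attach multipliers $w_i(e)\ge0$ to the $d=N|E|$ constraints \eqref{eq:couple}. By linear programming duality, $L_r(\cM)=\max_{w\ge0}D_{r,\cM}(w)$, where
\[
D_{r,\cM}(w)=\frac1r\sum_i\sum_{k\in K_i}p_k\min_{a\in\cM_k}w_i(a)
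+\sum_e\min_{J\subseteq[N]}\Big(F_e(|J|)-\sum_{i\in J}w_i(e)\Big).
\]
Raising $w_i(e)$ by $\delta$ increases the first term by an amount in $[0,\delta]$ and decreases the second by an amount in $[0,\delta]$. The decrease is exactly $\delta$ if $w_i(e)\ge F_e(N)$, since then some minimizing $J$ contains $i$. Thus $D_{r,\cM}$ is $1$-Lipschitz in the $\ell_1$ norm and has a maximizer in the cube $Q=[0,1+\max_eF_e(N)]^d$.

Let $Z$ be a common denominator of all the numbers $F_e(l)$, $p_k$, and $p_k/\varrho$. By Cramer's rule, any two distinct values $L_r(\cM)$ differ by at least $\varepsilon=(Z\cdot n!)^{-2}$.

Initialize each $\cM_k$ with an arbitrary oracle answer. Run the ellipsoid method on a ball containing $Q$, with $v=(\varepsilon/2d)^d$. Answer a query outside $Q$ with the inner normal of a violated facet of $Q$. For a query $w\in Q$, call the oracle on every $k\in K_i$, $i\in[N]$, with weights $w_i$, and add its answer $a_k$ to $\cM_k$. For every $e$, find a set $J_e$ attaining the minimum in the second term of $D$, by sorting the $w_i(e)$ and trying each cardinality. Answer with the gradient of the affine function
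\[
\ell_w(u)=\frac1\varrho\sum_i\sum_{k\in K_i}p_k\,u_i(a_k)+\sum_e\Big(F_e(|J_e|)-\sum_{i\in J_e}u_i(e)\Big),
\]
or stop if this gradient is zero.

Let $\cM$ be the final menu. Then $\ell_w\ge D_{\varrho,\cM}$ everywhere. The guarantee of the oracle gives $\ell_w(w)\le D_{1,\cA}(w)\le L_1(\cA)$.

Suppose that $L_\varrho(\cM)>L_1(\cA)$. The difference is then at least $\varepsilon$. By the Lipschitz property, the set $U=\{u\in Q:D_{\varrho,\cM}(u)>L_1(\cA)\}$ contains a cube of side $\varepsilon/2d$. For every $u\in U$ and every query $w\in Q$,
\[
\ell_w(u)\ge D_{\varrho,\cM}(u)>L_1(\cA)\ge\ell_w(w).
\]
So no gradient was zero, and $U$ survives all the cuts. This contradicts the choice of $v$.
\end{proof}

\subsection{Strongly Polynomial Time}

We need the decomposition of Frank and Tardos \cite[Section~3]{FT}. Given a nonzero $c\in\mathbb{Q}^d$ and an integer $M\ge2$, their algorithm finds nonzero integer vectors $v^1,\dots,v^m$, $m\le d$, of encoding length $\poly(d,\log M)$, and positive numbers $\lambda_j$, such that
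\begin{equation}\label{eq:FT}
c=\sum_{j=1}^m\lambda_jv^j
\qquad\text{and}\qquad
\lambda_j\|v^j\|_\infty\le\lambda_{j-1}/M\quad(2\le j\le m).
\end{equation}
It makes $\poly(d,\log M)$ arithmetic operations on numbers of polynomial length.

\begin{lemma}\label{lem:conic}
Within the same time bound, $c$ can be written as a nonnegative combination of at most $d$ rational vectors $c^j$ of encoding length $\poly(d,\log M)$ with the following property. For every integer vector $h$ with $\|h\|_1<M$, if $h\cdot c\ge0$, then $h\cdot c^j\ge0$ for all $j$.
\end{lemma}

\begin{proof}
Put $\theta_1=1$, $\theta_j=\theta_{j-1}/(M\|v^j\|_\infty)$, and $c^j=\sum_{i\le j}\theta_iv^i$. By \eqref{eq:FT}, the ratios $\nu_j=\lambda_j/\theta_j$ are nonincreasing. With $\nu_{m+1}=0$ we have $c=\sum_j(\nu_j-\nu_{j+1})c^j$.

If $h$ is orthogonal to every $v^i$, there is nothing to prove. Otherwise let $i$ be the first index with $h\cdot v^i\ne0$. Then
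\[
\sum_{j>i}\lambda_j|h\cdot v^j|\le(M-1)\sum_{j=i+1}^m\lambda_iM^{-(j-i)}<\lambda_i\le\lambda_i|h\cdot v^i|,
\]
so $h\cdot c$ has the sign of $h\cdot v^i$. The same estimate holds with $\theta$ in place of $\lambda$. Hence $h\cdot c^j$ has that sign for $j\ge i$, and it is zero for $j<i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:menu}]
Collect the data in the vectors $f=(F_e(l))_{e\in E,\,l\in[N]}$ and $b=((p_k)_{k\in K},1)$, and write $L_r(\cM;f,b)$ to show the dependence on them. Let $\varrho_1$ be the numerator of $\varrho$. Apply Lemma~\ref{lem:conic} with $M=\varrho_1(n+1)!+1$ to obtain nonnegative combinations
\[
f=\sum_j\phi_jf^j,\qquad b=\sum_{j'}\psi_{j'}b^{j'}.
\]
The lemma preserves the inequalities $0\le F_e(1)\le\dots\le F_e(N)$ and $p_k\ge0$. It also preserves the equalities between each sum $\sum_{k\in K_i}p_k$ and the last coordinate of $b$. After discarding zero vectors and rescaling, we may thus assume that each $b^{j'}$ has last coordinate $1$. Every pair $(f^j,b^{j'})$ is then a valid input for Lemma~\ref{lem:weak}, of encoding length $\poly(n,\log\varrho_1)$.

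We claim that for $r\in\{1,\varrho\}$ and every menu $\cM$,
\begin{equation}\label{eq:bilinear}
L_r(\cM;f,b)=\sum_{j,j'}\phi_j\psi_{j'}\,L_r(\cM;f^j,b^{j'}).
\end{equation}
Take a basis that is both primal and dual feasible for $(f,b)$. After clearing denominators by Cramer's rule, its primal feasibility is a system of inequalities $h\cdot b\ge0$ with $h$ integral and $\|h\|_1\le\varrho_1n\cdot n!$. Its dual feasibility is a system of inequalities $h\cdot f\ge0$ with $h$ integral and $\|h\|_1\le(n+1)\cdot n!$. By Lemma~\ref{lem:conic}, the same basis is optimal for every pair $(f^j,b^{j'})$. The objective value of a fixed basis is bilinear in $(f,b)$, and \eqref{eq:bilinear} follows.

Run Lemma~\ref{lem:weak} on each of the at most $n^2$ pairs, and let $\cM$ be the union of the resulting menus. Enlarging a menu cannot increase the value of the program. Hence $L_\varrho(\cM;f^j,b^{j'})\le L_1(\cA;f^j,b^{j'})$ for all $j,j'$. Summing with the coefficients $\phi_j\psi_{j'}$ and applying \eqref{eq:bilinear} to both sides proves the lemma.
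\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

Fix $N$, $\varrho$, $F$, and $\beta$ as in Theorem~\ref{thm:lower}. All three parts start from a discrete witness for the gap.

\begin{lemma}\label{lem:witness}
There are a power of two $m\ge2$, a vector $z\in\{0,\frac1m,\dots,1\}^N$, and sets $J_1,\dots,J_m\subseteq[N]$ such that the frequencies $\pi_i=|\{\omega\in[m]:i\in J_\omega\}|/m$ satisfy $\pi_i\ge\max\{1/m,z_i/\varrho\}$, and
\[
\chigh:=F^{\ind}(z)-\frac{N\cdot F(N)}{m}>\beta\clo,
\qquad\text{where }\clo:=\frac1m\sum_{\omega=1}^mF(|J_\omega|).
\]
\end{lemma}

\begin{proof}
Choose $z'$ and a distribution $\mu$ with marginals at least $z'/\varrho$ such that $F^{\ind}(z')>\beta\,\Ex_\mu[F(|J|)]$. Moving probability to the set $[N]$ can only raise the marginals, so we may assume $\mu([N])>0$. Round $z'$ and all $\mu(J)$, $J\ne[N]$, down to multiples of $1/m$, and give the remaining probability to $[N]$. List each set with multiplicity $m$ times its new probability. By continuity, the inequality holds for large $m$.
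\end{proof}

\subsection{Unlimited Computation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let each type be uniform on $[n]$, so that $T=[n]^N$. The resources are all the functions $e:T\to[m]$. For $\tau\in T$ put $a_i(\tau)=\{e:i\in J_{e(\tau)}\}$, and let
\[
A_i^{t_i}=\{a_i(\tau):\tau\in T,\ \tau_i=t_i\}.
\]
Each such set has at most $|E|$ actions and can be listed. The profile $(a_i(t))_i$ is feasible for $t$ and costs $|E|\clo$. Hence $\OPT\le|E|\clo$.

A strategy of agent $i$ picks a guess $\tau^i\in T$ that depends only on $t_i$ and has $\tau^i_i=t_i$. For $i\ne j$, the event $\tau^i=\tau^j$ implies $\tau^i_j=t_j$, which has probability $1/n$. So the guesses are distinct with probability at least $1-N^2/n$. When they are, the values $e(\tau^1),\dots,e(\tau^N)$ are independent for a uniformly random resource $e$. The cost is then $|E|F^{\ind}(\pi)$, which is at least $|E|\chigh$ because $\pi\ge z$. Therefore $C(s)\ge(1-N^2/n)|E|\chigh>\beta\cdot\OPT$ for large $n$.
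\end{proof}

\subsection{Decoy Actions and Oracle Access}

For the rest of this section, each agent has one type and $E=\mathbb{Z}_m^N\times Y$ for a finite set $Y$. For $b\in\mathbb{Z}_m$, let $V_{i,b}$ be the set of resources whose $i$-th coordinate is one of the $mz_i$ consecutive residues starting at $b$. A \emph{decoy} of agent $i$ is a set obtained from some $V_{i,b}$ by deleting at most $|E|/m$ resources.

Every profile $(V_{i,b_i})_i$ costs exactly $|E|F^{\ind}(z)$. The deletions affect at most $N|E|/m$ resources, each of cost at most $F(N)$. Thus
\begin{equation}\label{eq:decoy}
\text{every profile of decoys costs at least }|E|\chigh.
\end{equation}
Let $d_i(w)$ be the least weight of a decoy of agent $i$. A lightest decoy is found by trying every $b$ and deleting the heaviest resources. We say that $w$ \emph{exposes} a set $H\subseteq E$ for agent $i$ if $\varrho\,w(H)<d_i(w)$.

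\begin{lemma}\label{lem:expose}
Let $\theta$ be the $(|E|/m)$-th largest entry of $w$. If $w$ exposes $H$ for agent $i$, then $\theta>0$, and the truncated weights $\bar w(e)=\min\{w(e)/\theta,1\}$ satisfy
\[
\frac1{|E|}\sum_{e\in E}\bar w(e)\big(\pi_i-\mathbf{1}[e\in H]\big)>\frac1{m^2}.
\]
\end{lemma}

\begin{proof}
Let $U$ consist of the $|E|/m$ heaviest resources. Every resource lies in a $z_i$ fraction of the sets $V_{i,b}$. Averaging over the decoys $V_{i,b}\setminus U$ gives $d_i(w)\le z_i\,w(E\setminus U)$. If $\theta=0$, then $d_i(w)=0$ and nothing is exposed. Otherwise,
\[
\varrho\theta\,\bar w(H)\le\varrho\,w(H)<z_i\,w(E\setminus U)\le\varrho\pi_i\theta\big(\bar w(E)-|E|/m\big).
\]
Divide by $\varrho\theta$ and use $\pi_i\ge1/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
In the \emph{null instance}, the actions of each agent are her decoys, and the oracle returns a lightest decoy under a fixed tie-breaking rule. In the \emph{planted instance}, we draw independent uniform labels $\omega(e)\in[m]$ and give agent $i$ the additional action $H_i=\{e:i\in J_{\omega(e)}\}$. The planted oracle returns $H_i$ if the query exposes it, and otherwise answers as in the null instance. This is an action $\varrho$-oracle. The expected optimum of the planted instance is at most $|E|\clo$.

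By Lemma~\ref{lem:expose} and Hoeffding's inequality, a fixed query exposes $H_i$ with probability at most $\exp(-2|E|/m^4)$. Consider an algorithm that makes at most $\exp(|E|/m^4)$ calls, and fix its random bits. On the null instance it makes a fixed sequence of queries, and it outputs decoys because its output must be feasible. With probability at least $1-\exp(-|E|/m^4)$ over the labels, none of these queries exposes the planted action. The algorithm then gives the same output on the planted instance.

By \eqref{eq:decoy}, its expected cost is at least $(1-\exp(-|E|/m^4))|E|\chigh$. For large $|Y|$ this exceeds $\beta|E|\clo$, so the guarantee fails for some choice of labels.
\end{proof}

\subsection{NP-Hardness}

We use the algorithm of Guruswami and Sudan~\cite{GS}. Let $\mathbb{F}$ be a finite field of characteristic two, and let $Z\subseteq\mathbb{F}^2$ be a set of points, whose first coordinates need not be distinct. The algorithm lists all polynomials of degree at most $n$ whose graph contains more than $\sqrt{n|Z|}$ points of $Z$. It runs in deterministic time polynomial in $n$ and $|\mathbb{F}|$.

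\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Let $\varphi$ be a CNF formula with $n$ variables and length $|\varphi|\ge n$. Let $\mathbb{F}$ be the field whose size $P$ is the least power of two above $16m^8|\varphi|$. Fix a map $\omega:\mathbb{F}\to[m]$ with fibers of equal size, and take $Y=\mathbb{F}^3$. For an assignment $x\in\{0,1\}^n$, put $f_x(X)=\sum_jx_jX^{j-1}$ and
\[
H_i(x)=\mathbb{Z}_m^N\times\big\{(r,u,v)\in\mathbb{F}^3: i\in J_{\omega(uf_x(r)+v)}\big\}.
\]
The actions of agent $i$ are her decoys and the sets $H_i(x)$ for which $x$ satisfies $\varphi$. They are encoded by $(\varphi,i)$, and $|\varphi|\le|E|\le\poly(|\varphi|)$.

If $\varphi$ is unsatisfiable, only decoys are available. If $x$ satisfies $\varphi$, the profile $(H_i(x))_i$ is feasible and costs $|E|\clo$, since $uf_x(r)+v$ is uniform for a random resource. By \eqref{eq:decoy}, an algorithm with BCR at most $\beta$ must then output an action that is not a decoy. Such an algorithm therefore decides satisfiability.

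It remains to implement the oracle. Given $i$ and $w$, compute a lightest decoy and return it if $\theta=0$. Otherwise, let $\bar w_r(u,v)\in[0,1]$ be the average of $\bar w$ over $\mathbb{Z}_m^N\times\{(r,u,v)\}$. For $y\in\mathbb{F}$, define
\[
\chi_y(u,v)=\pi_i-\mathbf{1}\big[i\in J_{\omega(uy+v)}\big].
\]
Take inner products with respect to the uniform distribution on $\mathbb{F}^2$. For $y\ne y'$, the pair $(uy+v,uy'+v)$ is uniform on $\mathbb{F}^2$. So the functions $\chi_y$, which have mean zero and norm at most $1$, are orthogonal. Bessel's inequality gives $\sum_y\langle\bar w_r,\chi_y\rangle^2\le1$ for each $r$. Hence the set
\[
Z=\big\{(r,y):\langle\bar w_r,\chi_y\rangle\ge1/(2m^2)\big\}
\]
has at most $4m^4P$ points.

Suppose that $w$ exposes $H_i(x)$. By Lemma~\ref{lem:expose}, the average of $\langle\bar w_r,\chi_{f_x(r)}\rangle$ over $r$ exceeds $1/m^2$. Each term is at most $1$, so the graph of $f_x$ contains at least $P/(2m^2)$ points of $Z$. Since $P>16m^8n$, this is more than $\sqrt{n|Z|}$, and list decoding finds $f_x$.

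The oracle keeps those listed polynomials that equal $f_x$ for a satisfying $x$. It returns the lightest among the corresponding sets $H_i(x)$ and the decoy. Every exposed action is a candidate, and every other action weighs at least $d_i(w)/\varrho$. So this is an action $\varrho$-oracle, and it runs in strongly polynomial time.
\end{proof}

\section{Polynomial Cost Functions}\label{sec:poly}

\subsection{Evaluating the Gap}

For $a\ge1$ and $0\le y\le N$, let $g_a(y)=\Ex[\Bin(N,y/N)^a]$. Extend $g_a$ to $y>N$ along its tangent at $N$.

\begin{lemma}\label{lem:g}
The function $g=g_a$ is increasing, convex, and continuously differentiable. Moreover:
\begin{enumerate}
\item[(i)] $g(cy)\le\max\{c,c^a\}\,g(y)$ for $c,y\ge0$;
\item[(ii)] $g'(y+h)\le\exp(2^ah)\,g'(y)$ for $y,h\ge0$;
\item[(iii)] $g(y)\le N^{a-1}y$ for $0\le y\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N=1$ we have $g(y)=y$, so let $N\ge2$. The difference $\Delta(l)=(l+1)^a-l^a$ is positive and nondecreasing, and $\Delta(l+1)\le\Delta(2l)+\Delta(2l+1)=2^a\Delta(l)$. Let $y\le N$ and $X_n\sim\Bin(n,y/N)$. Differentiation gives
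\[
g'(y)=\Ex[\Delta(X_{N-1})],\qquad
g''(y)=\frac{N-1}{N}\,\Ex[\Delta(X_{N-2}+1)-\Delta(X_{N-2})].
\]
Thus $g'>0$ and $0\le g''\le2^ag'$. Beyond $N$ we have $g''=0$. This proves convexity and (ii). Convexity with $g(0)=0$ and $g(N)=N^a$ gives (iii), and also (i) for $c\le1$.

For $c\ge1$, (i) follows by integrating the inequality $yg'(y)\le ag(y)$. For $y\le N$, this inequality holds because
\[
yg'(y)=\sum_{l\ge1}\Pr[X_N=l]\;l\,\Delta(l-1)\le a\,\Ex[X_N^a].
\]
For $y>N$, we have $yg'(y)=Ng'(N)+(y-N)g'(N)\le ag(N)+(y-N)g'(N)\le ag(y)$.
\end{proof}

\begin{lemma}\label{lem:value}
Every cost function $F$ of the form \eqref{eq:poly} has $\Gamma_N(F,\varrho)\le\gamma_N(\alpha,\varrho)$, with equality for $F(l)=l^\alpha$.
\end{lemma}

\begin{proof}
A nonnegative integer random variable $X$ of mean at least $y$ satisfies
\begin{equation}\label{eq:jensen}
\Ex[X^a]\ge\max\{y,y^a\}\qquad(a\ge1).
\end{equation}
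Let $F(l)=\sum_j\xi_jl^{\alpha_j}$, take any $z$, and put $y=|z|/\varrho$. By \eqref{eq:jensen} and Lemma~\ref{lem:exchange},
\[
F^{\cor}(z/\varrho)\ge\sum_j\xi_j\max\{y,y^{\alpha_j}\},
\qquad
F^{\ind}(z)\le\sum_j\xi_j\,g_{\alpha_j}(\varrho y).
\]
Now $g_{\alpha_j}(\varrho y)\le\gamma_N(\alpha,\varrho)\max\{y,y^{\alpha_j}\}$. This follows from Lemma~\ref{lem:g}(i) and $g_{\alpha_j}(\varrho)\le g_\alpha(\varrho)$ if $\varrho\le N$, and from Lemma~\ref{lem:g}(iii) otherwise. The upper bound follows.

For $F(l)=l^\alpha$, take all $z_i=\min\{1,\varrho/N\}$. Then $y\le1$, so the marginals $z/\varrho$ are realized by a random set of size at most one. Hence $F^{\cor}(z/\varrho)=y$, and the ratio in \eqref{eq:gap} equals $\gamma_N(\alpha,\varrho)$.
\end{proof}

\begin{lemma}\label{lem:slack}
Write $\gamma_N=\gamma_N(\alpha,\varrho)$. Then $\gamma_N\le B_\alpha(\varrho)$ and $\gamma_N\to B_\alpha(\varrho)$ as $N\to\infty$. If $\varrho\le N$, then
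\[
\gamma_N+\frac{\alpha-1}{24N}\le B_\alpha(\varrho).
\]
\end{lemma}

\begin{proof}
A binomial variable $X$ satisfies $\Ex[2^X]\le\exp(\Ex[X])$. So its moments converge in the Poisson limit theorem, and $\gamma_N\to B_\alpha(\varrho)$. If $\varrho\ge N$, then $\gamma_N\le\varrho^\alpha\le B_\alpha(\varrho)$ by Jensen's inequality.

Now let $\varrho\le N$. Restricting the integral below to $u+v\ge1$, we get for every integer $l\ge0$
\[
(l+2)^\alpha-2(l+1)^\alpha+l^\alpha
=\alpha(\alpha-1)\int_0^1\!\!\int_0^1(l+u+v)^{\alpha-2}\,du\,dv
\ge\frac{\alpha-1}{2(l+2)}.
\]
Start from the vector in $[0,1]^{2N}$ that consists of $N$ pairs $(\varrho/N,0)$. Replace the pairs, one at a time, by $(\varrho/2N,\varrho/2N)$. In \eqref{eq:exchange} we always have $\Ex[Y]\le\varrho$. By Jensen's inequality, each replacement raises the $\alpha$-th moment by at least
\[
\frac{\varrho^2}{4N^2}\cdot\frac{\alpha-1}{2(\varrho+2)}\ge\frac{\alpha-1}{24N^2}.
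\]
Thus $\gamma_{2N}\ge\gamma_N+(\alpha-1)/(24N)$. Repeated doubling shows that $\gamma_{2N}\le B_\alpha(\varrho)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:startup}]
With $Q=(\sigma/\xi_j)^{1/\alpha_j}$ we have $\sigma l/F(l)\le l/(1+(l/Q)^{\alpha_j})\le Q$, which bounds $\kappa$. Let $G\le F$ be the polynomial part of $F$. Since $\sigma l\le\kappa F(l)$ for all $l$, we have $\sigma|z|\le\varrho\kappa F^{\cor}(z/\varrho)$. Lemmas \ref{lem:value} and \ref{lem:slack} then give
\[
F^{\ind}(z)\le\sigma|z|+G^{\ind}(z)\le\big(\varrho\kappa+B_\alpha(\varrho)\big)F^{\cor}(z/\varrho).
\]
For the lower bound, let $l$ attain $\kappa$. Take $z_i=\varepsilon$ for $i\le l$ and $z_i=0$ otherwise. Then $F^{\ind}(z)\ge\sigma l\varepsilon(1-\varepsilon)^{l-1}$ and $F^{\cor}(z/\varrho)\le\varepsilon F(l)/\varrho$. Let $\varepsilon\to0$.
\end{proof}

\subsection{A Combinatorial Algorithm}

For costs of the form \eqref{eq:poly}, define the convex potential
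\[
\Phi(y)=\sum_{e\in E}\sum_{j\in[q]}\xi_{e,j}\,g_{\alpha_j}(y_e),\qquad y\in\mathbb{R}_{\ge0}^E.
\]
Let $s^w$ be the strategy profile that serves every request by the oracle's answer under the weights $w$. For $0<\varepsilon\le1$, set
\[
\eta=1\big/\big\lceil8\alpha2^\alpha N/\varepsilon\big\rceil,
\qquad
R=\big\lceil(2/\eta)\ln(2N^\alpha/\varepsilon)\big\rceil.
\]
The algorithm maintains a mixed profile and its vector $y\in[0,N]^E$ of expected loads.
\begin{enumerate}
\item As in \cite{EKLS19}, start from $s^{w^0}$, where $w^0(e)=F_e(1)$. If $\varrho\ge N$, output this profile.
\item Repeat $R$ times: compute $w=\nabla\Phi(y)$; multiply the distribution of each request by $1-\eta$, and add mass $\eta$ to its action in $s^w$.
\item Apply Lemma~\ref{lem:round}.
\end{enumerate}

\begin{lemma}\label{lem:FW}
The output satisfies $C(s)\le(1+\varepsilon)\gamma_N\cdot\OPT$. If $\varrho\ge N$, it satisfies $C(s)\le\gamma_N\cdot\OPT$.
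\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exchange}, a mixed profile with expected loads $y$ has expected cost at most $\Phi(y)$. So it suffices to bound the final potential. Let $y^*$ and $y^w$ be the expected loads of the optimum and of $s^w$. Averaging the oracle's guarantee over the type profiles, and applying \eqref{eq:jensen}, gives
\begin{equation}\label{eq:FWbasic}
w\cdot y^w\le\varrho\,w\cdot y^*,
\qquad
\OPT\ge\sum_{e,j}\xi_{e,j}\max\{y^*_e,(y^*_e)^{\alpha_j}\}.
\end{equation}
By Lemma~\ref{lem:g}(iii), the initial potential is at most $N^{\alpha-1}\,w^0\cdot y^{w^0}\le\varrho N^{\alpha-1}\OPT$. This settles the case $\varrho\ge N$.

Let $\varrho<N$, and put $\delta=2^\alpha N\eta\le\varepsilon/(8\alpha)$ and $\Lambda=\Phi(\exp(2\delta)\varrho y^*)$. By Lemma~\ref{lem:g}(i) and \eqref{eq:FWbasic},
\[
\Lambda\le\exp(2\alpha\delta)\,\Phi(\varrho y^*)\le(1+\varepsilon/2)\gamma_N\cdot\OPT.
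\]
A round moves $y$ to $y'=y+\eta(y^w-y)$, which changes each coordinate by at most $\eta N$. By Lemma~\ref{lem:g}(ii), the gradient of $\Phi$ along this segment lies coordinatewise between $\exp(-\delta)w$ and $\exp(\delta)w$. Therefore
\begin{align*}
\Phi(y')-\Phi(y)
&\le\eta\big(\exp(\delta)\,w\cdot y^w-\exp(-\delta)\,w\cdot y\big)\\
&\le\eta\exp(-\delta)\;w\cdot\big(\exp(2\delta)\varrho y^*-y\big)\\
&\le\eta\exp(-\delta)\big(\Lambda-\Phi(y)\big).
\end{align*}
The second inequality uses \eqref{eq:FWbasic}, and the third uses convexity. Thus $\Phi(y')-\Lambda\le(1-\eta\exp(-\delta))(\Phi(y)-\Lambda)$. As $\exp(-\delta)\ge1/2$, the final potential is at most
\[
\Lambda+\exp(-\eta R/2)\,N^\alpha\,\OPT\le\Lambda+(\varepsilon/2)\,\OPT.
\]
Since $\gamma_N\ge1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The statements about the gap are Lemmas \ref{lem:value} and \ref{lem:slack}. Run the algorithm with $\varepsilon=\min\{1,(\alpha-1)/(24N\gamma_N)\}$. By Lemmas \ref{lem:FW} and \ref{lem:slack}, its BCR is at most $B_\alpha(\varrho)$.

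Step 2 runs only if $\varrho<N$. In that case $\gamma_N\le\varrho^\alpha g_\alpha(1)\le\varrho^\alpha B_\alpha$, so $R=O(\varrho^\alpha N^2\log N)$ is polynomial in $N$. A round makes $|K|$ oracle calls. On $[0,N]^E$, the $e$-th coordinate of $\nabla\Phi(y)$ is $\Ex[F_e(X+1)-F_e(X)]$ for $X\sim\Bin(N-1,y_e/N)$, which takes $\poly(N)$ arithmetic operations to compute. The probabilities in the mixed profile have $O(R\log(1/\eta))$ bits, so all numbers have polynomial length.
\end{proof}

\subsection{Tightness for Routing}

\begin{proof}[Proof of Theorem~\ref{thm:routing}]
Dijkstra's algorithm is an exact action oracle, so Theorem~\ref{thm:poly} gives the upper bound.

For the lower bound, take vertex sets $U$, $W$, and $V$ with $|U|=|V|=n$ and $|W|=m=n+\lceil n^{2/3}\rceil$. Include all $2nm$ edges from $U$ to $W$ and from $W$ to $V$, either directed or undirected, each with cost $F(l)=l^\alpha$. There are $N=n^2$ agents, each with a uniformly random request in $U\times V$.

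The requests form a bipartite multigraph on $U\cup V$ in which each degree is distributed as $\Bin(n^2,1/n)$. By Chernoff's bound, its maximum degree exceeds $m$ with probability at most $2n\exp(-n^{1/3}/3)$. Otherwise, K\H{o}nig's theorem gives a proper edge coloring with color set $W$. Routing each request through its color yields edge-disjoint paths of total cost $2N$. The optimum never exceeds $(2N)^\alpha$, so $\OPT\le(1+o(1))\,2N$.

Now fix a strategy profile. We count only the first and last edge of each path, which can only lower the cost. Let $z_{e,i}$ be the probability that $e$ is the first or last edge of agent $i$. This event determines her source or her destination, so $z_{e,i}\le1/n$. Also, $\sum_e|z_e|=2N$.

Let $\psi$ be the piecewise linear interpolation of $k\mapsto\Ex[\Bin(k,1/n)^\alpha]$. Its $k$-th increment is $\frac1n\Ex[(X+1)^\alpha-X^\alpha]$ with $X\sim\Bin(k,1/n)$, so $\psi$ is increasing and convex. Lemma~\ref{lem:exchange} with $h=1/n$ gives $F^{\ind}(z_e)\ge\psi(n|z_e|)$. By Jensen's inequality,
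\[
C(s)\ge\sum_e\psi(n|z_e|)\ge2nm\,\psi(n^2/m)\ge2N\,\psi\big(\lfloor n^2/m\rfloor\big).
\]
Since $\lfloor n^2/m\rfloor/n\to1$, the last factor tends to $B_\alpha$, as in the proof of Lemma~\ref{lem:slack}. Hence $C(s)\ge(B_\alpha-o(1))\,\OPT$ for every $s$.
\end{proof}

\begin{remark}
The independence of the types, assumed here as in \cite{EKLS19}, cannot be dropped. Put $N+1$ resources of cost $l^\alpha$ in a uniformly random order $e_0,\dots,e_N$. Let the type of agent $i$ be the unordered pair $\{e_0,e_i\}$, from which she must pick one resource. Under any strategy she picks $e_0$ with probability $1/2$. Thus $C(s)\ge(N/2)^\alpha$, while $\OPT=N$.
\end{remark}

\end{document}
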